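# Correlation of rankings in matching markets: a proof without derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castera, Loiseau, and Pradelski show that when one group's priority scores become more correlated across colleges, more students obtain their first choice, provided that admission cutoffs fall. Their proof passes through a smoothness lemma for the cutoffs, obtained from the implicit function theorem. We prove their theorem by comparing the markets before and after the change directly. The argument uses one inclusion between sets of students, needs no differentiability assumption, and determines exactly when the gains are strict. It also gives their theorem on unmatched students. A second inclusion shows that cutoffs do fall with two colleges, and in a class of tie-breaking problems with any number of colleges.

## 1. Introduction

Colleges that read the same test scores, and employers that license the same screening software, tend to rank applicants alike. How closely they agree may depend on an applicant's sociodemographic group. Castera, Loiseau, and Pradelski (2025), henceforth CLP, call this *differential correlation*. They study it in the college admissions problem with a continuum of students (Gale and Shapley 1962, Azevedo and Leshno 2016).

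Their main theorem (CLP, Theorem 1) concerns a rise in the correlation of one group, under the assumption that such a rise lowers all admission cutoffs. Every group then obtains more first choices, and every other group obtains more top-$k$ choices for each $k$. Two companion results complete the picture. The group whose correlation rose is left unmatched more often (Theorem 2), and the assumption on cutoffs holds when there are two colleges (Theorem 3).

CLP's proof of Theorem 1 starts from a regularity lemma, which states that the cutoffs are continuously differentiable in the correlation parameters (their Lemma 4, Appendix A.6). To obtain it, they differentiate the market-clearing system, argue that its Jacobian is diagonally dominant, and apply the implicit function theorem. They then prove Theorems 2 and 3 by signing derivatives.

### 1.1. Our contribution

We prove the three theorems, under the same numbers, from two observations about individual students.

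- A student who passes a cutoff still passes it after it is lowered (Lemma 1).
- A student who chooses among the colleges whose cutoffs did not fall was already choosing among those colleges (Lemma 2).

The first gives Theorems 1 and 2, and the second gives Theorem 3. We use no regularity lemma, no uniqueness theorem for stable matchings, and no joint density. CLP's differentiability assumption is dropped.

The step from lower cutoffs to higher admission probabilities is already in CLP's proof, as is the use of the fixed mass of unmatched students. Our contribution is to carry out the whole argument without the analytic apparatus around these steps, including the strict inequalities. The device in Lemma 2 is classical in demand theory (see Section 5). It yields, as a by-product, a further class of markets in which cutoffs decrease (Proposition 1).

### 1.2. Outline

Section 2 recalls the model. Section 3 defines the welfare metrics and proves Lemma 1. Section 4 contains the main results, Section 5 discusses related work, and Section 6 concludes. The appendix settles two boundary questions that arise only when groups have different score ranges.

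## 2. Setup

### 2.1. Model

There are $m\ge2$ colleges $C^1,\dots,C^m$ with capacities $\alpha^i>0$, where $\sum_i\alpha^i<1$. A unit mass of students is divided into groups $G_1,\dots,G_d$ of masses $\gamma_j>0$. Each student ranks all colleges and prefers any of them to being unmatched. A preference list is a permutation $\sigma$ of $[m]=\{1,\dots,m\}$, with $\sigma(1)$ the first choice. Each list $\sigma$ is held by a share $\beta_j^\sigma>0$ of $G_j$.

Each student also has a vector $\mathbf W=(W^1,\dots,W^m)$ of priority scores, which is independent of the list within each group. In $G_j$, the score $W^i$ ranges over an open interval $I_j^i$. Its cdf $F_j^i$ is continuous, and strictly increasing on that interval. Let $I_j=\prod_i I_j^i$. We say that *supports are common* if $I_j$ does not depend on $j$.

### 2.2. Correlation and coherence

Let $(H_\theta)_{\theta\in\Theta}$ be a family of copulas, that is, cdfs on $[0,1]^m$ with uniform marginals. The index set $\Theta$ is a nondegenerate interval. The scores of $G_j$ have joint cdf
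$$H_{\theta_j}\big(F_j^1(w^1),\dots,F_j^m(w^m)\big),$$
and we write $\mathbb P_{j,\theta_j}$ for their law. Thus $\boldsymbol\theta=(\theta_1,\dots,\theta_d)$ governs the dependence between scores and leaves the marginals fixed.

As in CLP, every copula has full support. Hence every nonempty open subset of $I_j$ has positive probability under $\mathbb P_{j,\theta_j}$.

**Assumption 1 (Coherence).** For each $x\in(0,1)^m$, the value $H_\theta(x)$ is strictly increasing in $\theta$.

### 2.3. Stable matching and cutoffs

Given $\mathbf P\in\mathbb R^m$, a student *passes* at $C^i$ if $W^i\ge P^i$, and *fails* there otherwise. A student *demands* their favorite college among those at which they pass, if there is one. Let $D^i(\mathbf P;\boldsymbol\theta)$ be the mass of students who demand $C^i$.

We use the description of stability by cutoffs, due to Azevedo and Leshno (2016), which CLP adopt as their definition. A stable matching assigns each student to their demand at the vector $\mathbf P$, where $P^i$ is the infimum of the scores admitted by $C^i$. Seats are scarce and all colleges are acceptable, so every college is full:
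$$D^i(\mathbf P;\boldsymbol\theta)=\alpha^i\qquad\text{for all } i\in[m]. \tag{1}$$
We call such a $\mathbf P$ a *cutoff vector for* $\boldsymbol\theta$. One exists for each $\boldsymbol\theta$ (Azevedo and Leshno 2016). If there are several, our results apply to any choice among them.

We write $\mathbf Q<\mathbf P$ when $Q^i<P^i$ for every $i$.

## 3. Welfare metrics and preliminary results

Let $\mathbf P$ be a cutoff vector for $\boldsymbol\theta$. Among the students of $G_j$ with list $\sigma$, the share who obtain one of their top $k$ choices is
$$R_j^{k,\sigma}(\boldsymbol\theta)=\mathbb P_{j,\theta_j}\big(W^i\ge P^i\text{ for some } i\in\{\sigma(1),\dots,\sigma(k)\}\big). \tag{2}$$
The *unmatched rate* $R_j^\emptyset=1-R_j^{m,\sigma}$ does not depend on $\sigma$. *Efficiency* and *inequality* are
$$E=\sum_{j,\sigma}\gamma_j\beta_j^\sigma R_j^{1,\sigma},\qquad L_{j,\ell}=\big|R_j^\emptyset-R_\ell^\emptyset\big|.$$
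Summing (1) over the colleges gives
$$\sum_j\gamma_jR_j^\emptyset=1-\sum_i\alpha^i>0. \tag{3}$$

By (1) and (3), at every college a positive mass of students pass and a positive mass fail. With common supports, it follows that $\mathbf P\in I_j$. The open sets $\{w\in I_j:w>\mathbf P\}$ and $\{w\in I_j:w<\mathbf P\}$ are then nonempty, so all the shares $R_j^{k,\sigma}$ and $R_j^\emptyset$ lie strictly between $0$ and $1$.

**Lemma 1 (Lower cutoffs help).** *Fix $j$, $\theta_j$, and a nonempty set $S\subseteq[m]$. Let*
$$\pi(\mathbf P)=\mathbb P_{j,\theta_j}(W^i\ge P^i\text{ for some } i\in S).$$
*If $\mathbf Q<\mathbf P$, then $\pi(\mathbf Q)\ge\pi(\mathbf P)$, with equality only if both are $0$ or both are $1$.*

*Proof.* A student who passes at a college under $\mathbf P$ passes there under $\mathbf Q$. This gives the inequality.

For the equality case, consider the disjoint closed sets
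$$X=\{w: w^i\ge P^i\text{ for some } i\in S\},\qquad Y=\{w: w^i\le Q^i\text{ for all } i\in S\}.$$
Scores outside $X\cup Y$ count toward $\pi(\mathbf Q)$ but not toward $\pi(\mathbf P)$. Under equality, the open set $I_j\setminus(X\cup Y)$ therefore has probability zero, and so is empty. The box $I_j$ is connected, so it lies in $X$ or in $Y$. Both probabilities are $1$ in the first case. Both are $0$ in the second, since the marginals are continuous. ∎

With common supports, the strict gain can be seen directly. The students with $\mathbf Q<\mathbf W<\mathbf P$ have positive mass, and they go from being unmatched to obtaining their first choice.

## 4. Main results

Throughout this section we compare two markets. Fix a group $G_\ell$, and let $\boldsymbol\theta'$ be obtained from $\boldsymbol\theta$ by raising $\theta_\ell$ and nothing else. Let $\mathbf P$ be a cutoff vector for $\boldsymbol\theta$, and $\mathbf Q$ a cutoff vector for $\boldsymbol\theta'$. The following is CLP's Assumption 3.

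**Assumption 2 (Decreasing cutoffs).** In every such comparison, $\mathbf Q<\mathbf P$.

### 4.1. Comparative statics

**Theorem 1 (Correlation raises efficiency).** *Suppose Assumption 2 holds. For every list $\sigma$:*

1. *$R_j^{k,\sigma}(\boldsymbol\theta')\ge R_j^{k,\sigma}(\boldsymbol\theta)$ for all $j\ne\ell$ and all $k\in[m]$;*
2. *$R_\ell^{1,\sigma}(\boldsymbol\theta')\ge R_\ell^{1,\sigma}(\boldsymbol\theta)$.*

*Each inequality is strict unless its two sides are both $0$ or both $1$. In particular, all are strict when supports are common. In every case, $E(\boldsymbol\theta')>E(\boldsymbol\theta)$.*

*Proof.* In part 1, the score distribution of $G_j$ is the same in the two markets. In part 2, the probability (2) involves a single marginal, which is also the same in the two markets. In both parts the shares compared are thus $\pi(\mathbf Q)$ and $\pi(\mathbf P)$ for one function $\pi$, and Lemma 1 applies.

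Efficiency is a positive combination of first-choice shares, so it remains to find one that rises strictly. Since $Q^1<P^1$ and $Q^1$ is the infimum of the scores admitted by $C^1$, some student has a score in $[Q^1,P^1)$ there. If that student belongs to $G_j$, the score lies in the open interval $I_j^1$, so $F_j^1(Q^1)<F_j^1(P^1)$. Hence $R_j^{1,\sigma}$ rises strictly when $\sigma(1)=1$. ∎

Neither qualification in the theorem can be removed. A strict rise in $R_\ell^{1,\sigma}=1-F_\ell^{\sigma(1)}(P^{\sigma(1)})$ forces the cutoff of $C^{\sigma(1)}$ to fall, so the strict conclusion implies Assumption 2. Also, when supports differ, a share can stay at $0$ even though all of CLP's assumptions hold (Appendix A.2).

**Theorem 2 (Who remains unmatched).** *Suppose Assumption 2 holds and $d\ge2$. Then:*

1. *$R_j^\emptyset(\boldsymbol\theta')<R_j^\emptyset(\boldsymbol\theta)$ for all $j\ne\ell$;*
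2. *$R_\ell^\emptyset(\boldsymbol\theta')>R_\ell^\emptyset(\boldsymbol\theta)$.*

*Consequently, $L_{j,\ell}$ rises if $R_\ell^\emptyset\ge R_j^\emptyset$ before the change, and falls if $R_\ell^\emptyset\le R_j^\emptyset$ after it.*

*Proof.* Theorem 1 with $k=m$ gives part 1 with a weak inequality. By (3), part 2 follows with a weak inequality. Both are strict if all unmatched rates lie in $(0,1)$. We showed this in Section 3 for common supports, and Appendix A.1 derives it in general from the weak inequalities. The difference $R_\ell^\emptyset-R_j^\emptyset$ therefore rises strictly, which gives the claim on $L_{j,\ell}$. ∎

### 4.2. The decreasing cutoffs assumption

To verify Assumption 2, it suffices to evaluate the new demand at the old cutoffs.

**Lemma 2 (Spare seats lower all cutoffs).** *If $D^i(\mathbf P;\boldsymbol\theta')<\alpha^i$ for every $i$, then $\mathbf Q<\mathbf P$.*

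*Proof.* Let $A=\{i:Q^i\ge P^i\}$, and take a student who demands a college in $A$ under $\mathbf Q$. The student also passes at that college under $\mathbf P$. Any college they prefer to it is out of reach under $\mathbf Q$, so it can be within reach under $\mathbf P$ only if it belongs to $A$. The student thus demands a college in $A$ under $\mathbf P$ as well. If $A$ were nonempty, we would obtain the contradiction
$$\sum_{i\in A}\alpha^i=\sum_{i\in A}D^i(\mathbf Q;\boldsymbol\theta')\le\sum_{i\in A}D^i(\mathbf P;\boldsymbol\theta')<\sum_{i\in A}\alpha^i. \tag{4}$$
∎

**Theorem 3 (Two colleges).** *Suppose $m=2$ and Assumption 1 holds. If $\mathbf P\in I_\ell$, then $\mathbf Q<\mathbf P$. In particular, Assumption 2 holds when supports are common. If $\mathbf P\notin I_\ell$, then $\mathbf P$ remains a cutoff vector for $\boldsymbol\theta'$.*

*Proof.* Let $x^i=F_\ell^i(P^i)$. The only part of $D^1(\mathbf P;\boldsymbol\theta)$ that depends on $\theta_\ell$ comes from the students of $G_\ell$ who prefer $C^2$, fail there, and pass at $C^1$. Their mass is
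$$\gamma_\ell\,\beta_\ell^{(2,1)}\big(x^2-H_{\theta_\ell}(x^1,x^2)\big).$$
If $\mathbf P\in I_\ell$, then $x\in(0,1)^2$, and coherence makes this mass strictly decreasing in $\theta_\ell$. The same holds with the colleges exchanged, so Lemma 2 applies. If $\mathbf P\notin I_\ell$, then $x$ lies on the boundary of the unit square. All copulas agree there, so demand at $\mathbf P$ is unchanged. ∎

The last case shows that the strict form of CLP's Theorem 3 needs the cutoffs to lie inside the score range of the group concerned.

**Remark.** Avoiding the regularity lemma also matters for generality. Take a two-college market with common supports. Its cutoff $P^1$ is strictly decreasing in $\theta_\ell$, so if it is continuously differentiable, its derivative is nonzero at some interior point. Transform all scores at $C^1$ by an increasing piecewise linear bijection with a kink at the corresponding cutoff. Rankings and copulas are unchanged, and densities still exist, but the new cutoff is not differentiable. The regularity lemma thus requires more smoothness than CLP assume, whereas the proofs above cover both markets.

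### 4.3. Tie-breaking

Lemma 2 is not limited to two colleges. Suppose that a share $\theta$ of a group receives one lottery number used by all colleges, while the others receive independent numbers. The copula is
$$H_\theta(x)=(1-\theta)\prod_i x^i+\theta\min_i x^i,\qquad\theta\in[0,1). \tag{5}$$
This family runs from multiple tie-breaking toward single tie-breaking.

**Proposition 1.** *Suppose the copulas are given by (5), all groups have the same marginals, and $\sum_i\alpha^i<1/(m-1)$. Then Assumption 2 holds, however the capacities are divided and whatever the preference shares.*

*Proof.* Let $p^i\in(0,1)$ be the probability of passing at $C^i$ under $\mathbf P$. Everyone who passes somewhere is matched, so $p^i<1/(m-1)$.

Consider a list on which $S$ is the set of colleges ranked above $C^i$. A student with this list demands $C^i$ exactly when they pass there and fail throughout $S$. For empty $S$, the probability of this event does not depend on the copula. Otherwise, let $q=\max_{s\in S}p^s$. The probability is $\max(p^i-q,0)$ with a common number. With independent numbers, it is positive and equals
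$$p^i\prod_{s\in S}(1-p^s)\ \ge\ p^i-(m-1)p^iq\ >\ p^i-q.$$
Raising $\theta_\ell$ therefore strictly lowers the demand for every college at $\mathbf P$, and Lemma 2 applies. ∎

## 5. Related literature

*Matching with correlated priorities.* The model and the statements of Theorems 1–3 are due to CLP, apart from the weaker hypotheses and the treatment of equality. An earlier version of their work considers two colleges that observe noisy estimates of quality (Castera, Loiseau, and Pradelski 2022). Kumar and Vishnoi (2025) compute the cutoffs explicitly in a two-college model that combines correlation with bias.

*Algorithmic monoculture.* Peng and Garg (2024) compare shared and independent evaluations when colleges are identical and preferences are uniform. All cutoffs coincide in that setting, and the fixed mass of matched students shows that the common cutoff is lower under shared evaluations. Theirs is the closest derivative-free argument we know of. CLP use the same symmetry argument in their Proposition 6.

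*Gross substitutes.* Summing demand over the goods whose prices have risen is a standard way to show that a demand system is inverse isotone. See Berry, Gandhi, and Haile (2013) and Galichon, Samuelson, and Vernet (2025). The substitutes property of demand as a function of cutoffs is part of the framework of Azevedo and Leshno (2016). Lemma 2 is an instance of this method, and we claim no novelty for the method itself.

*Tie-breaking.* Ashlagi, Nikzad, and Romm (2019) and Ashlagi and Nikzad (2020) compare single and multiple tie-breaking in random markets. Allman, Ashlagi, and Nikzad (2023) prove rank dominance of a common lottery in a continuum model with multinomial-logit preferences and popular schools. Proposition 1 has a weaker conclusion and requires scarce capacity, but it needs no parametric form for preferences.

## 6. Conclusion

The effects of differential correlation on efficiency and on unmatched rates follow from two inclusions between sets of students and from the fact that every seat is filled. Smoothness of the cutoffs plays no role.

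For three or more colleges, Theorem 1 remains conditional on decreasing cutoffs, as it is in CLP, who report numerical examples where the condition fails. Lemma 2 gives a sufficient test that involves demand at a single vector of cutoffs. It would be useful to know for which capacities the Gaussian family passes this test.

## References

Allman M, Ashlagi I, Nikzad A (2023) On rank dominance of tie-breaking rules. *Theoretical Economics* 18(2):707–748.

Ashlagi I, Nikzad A (2020) What matters in school choice tie-breaking? How competition guides design. *Journal of Economic Theory* 190:105120.

Ashlagi I, Nikzad A, Romm A (2019) Assigning more students to their top choices: A comparison of tie-breaking rules. *Games and Economic Behavior* 115:167–187.

Azevedo EM, Leshno JD (2016) A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124(5):1235–1268.

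Berry S, Gandhi A, Haile P (2013) Connected substitutes and invertibility of demand. *Econometrica* 81(5):2087–2111.

Castera R, Loiseau P, Pradelski BSR (2022) Statistical discrimination in stable matchings. *Proceedings of the 23rd ACM Conference on Economics and Computation*.

Castera R, Loiseau P, Pradelski BSR (2025) Correlation of rankings in matching markets. arXiv:2512.05304. Also in *Management Science*, doi:10.1287/mnsc.2024.06067. Numbering refers to the arXiv version.

Gale D, Shapley LS (1962) College admissions and the stability of marriage. *American Mathematical Monthly* 69(1):9–15.

Galichon A, Samuelson L, Vernet L (2025) Unified gross substitutes and inverse isotonicity for equilibrium problems. *Theoretical Economics* 20:941–971.

Kumar A, Vishnoi NK (2025) Matchings under biased and correlated evaluations. *Advances in Neural Information Processing Systems* 38. arXiv:2510.23628.

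Peng K, Garg N (2024) Monoculture in matching markets. arXiv:2312.09841.

## Appendix A. Groups with different supports

The proof of Theorem 1 does not use this appendix.

### A.1. Unmatched rates lie strictly between 0 and 1

Suppose Assumption 2 holds. If $R_j^\emptyset=1$, then $G_j$ demands nothing at $\mathbf P$, whatever its copula. So $\mathbf P$ is a cutoff vector for every value of $\theta_j$, which contradicts Assumption 2. Hence all unmatched rates are below $1$.

Now suppose $R_j^\emptyset=0$. By the weak form of Theorem 2, this rate stays at $0$ when $\theta_j$ is lowered, so we may assume that $\theta_j$ can be raised. The open set $\{w\in I_j:w<\mathbf P\}$ is empty, and it remains empty at lower cutoffs. Raising $\theta_j$ therefore leaves $R_j^\emptyset$ at $0$. By (3), some other group has a positive rate, which then lies in $(0,1)$. By Theorem 1, that rate falls strictly and no other rate rises. This contradicts (3). ∎

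### A.2. The equality case of Theorem 1 occurs

Take three colleges with $\sum_i\alpha^i\le1/4$, two groups of mass $1/2$, and
$$H_\theta(x)=x^1x^2x^3\Big(1+\theta\sum_{s<t}(1-x^s)(1-x^t)\Big),\qquad\theta\in[0,1/2].$$
This family is coherent and smooth, and its densities are at least $1/2$. Let all marginals be uniform on $(0,1)$, except that the scores of $G_2$ at $C^3$ are uniform on $(-1,0)$.

At most half of $G_1$ is matched, so every cutoff lies in $[1/2,1)$. Hence $R_2^{1,\sigma}=0$ for all $\boldsymbol\theta$ whenever $\sigma(1)=3$. It remains to check Assumption 2. Write $p^i=1-P^i$.

*Raising $\theta_1$.* The bivariate margins of $H_\theta$ are strictly increasing in $\theta$ on $(0,1)^2$. So the probability of passing at $C^i$ and failing at one given other college falls strictly. The probability of passing at $C^i$ and failing at both others, $C^s$ and $C^t$, is affine in $\theta_1$ with slope
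$$P^sP^tp^i\big(p^sp^t-P^i(p^s+p^t)\big).$$
This is negative because $P^i\ge1/2$. Lemma 2 gives $\mathbf Q<\mathbf P$.

*Raising $\theta_2$.* Demand at $\mathbf P$ falls strictly for $C^1$ and $C^2$, by the computation in Theorem 3, and is unchanged for $C^3$. The chain (4) then shows that $A\subseteq\{3\}$.

Suppose $A=\{3\}$. The students of $G_1$ with list $(1,3,2)$ and with $Q^1<W^1<P^1$ and $W^3>P^3$ have positive mass. They demand $C^3$ under $\mathbf P$ but not under $\mathbf Q$. Together with the inclusion in the proof of Lemma 2, this gives
$$\alpha^3=D^3(\mathbf Q;\boldsymbol\theta')<D^3(\mathbf P;\boldsymbol\theta')=\alpha^3,$$
a contradiction. So $A$ is empty and $\mathbf Q<\mathbf P$. ∎
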